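\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vS}{\underline{v}_S}
\newcommand{\vR}{\underline{v}_R}
\newcommand{\vbar}{\overline{v}}
\newcommand{\Lbar}{\overline{L}}

\begin{document}
\title{Relational Communication by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolotilin and Li show that a sender and a receiver who interact repeatedly and can pay each other may do best by pooling the states where they disagree most. This paper gives a short proof of their theorem from the primitives of the game. A variance identity determines when pooling is optimal. A least-squares comparison then determines, state by state, what is pooled. The argument also locates the pooling cutoff by a simple averaging equation that holds for every prior.

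\bigskip
\noindent\textbf{JEL Classification:} C73, D82, D83
\end{abstract}

\section{Introduction}

An adviser who deals with the same decision-maker for years can use money to make his advice credible and to reward her for following it. Yet the two may be better off if he keeps some things to himself. A lobbyist, for example, may not tell a politician just how unpopular his cause is, because no reward that he can credibly promise would then hold her support.

\citet{KL}, henceforth KL, make this idea precise. With quadratic payoffs, their main result says that optimal equilibria hide information exactly when two conditions hold. First, some states are \emph{high-conflict}: the relationship cannot enforce the first-best decision there. Second, the receiver is \emph{highly responsive}: her preferred decision moves more than twice as fast with the state as the first-best decision does. If her bias has a constant sign, a single pool contains all high-conflict states and extends beyond them whenever there is room.

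KL's proof has several stages. They describe equilibria by six recursive conditions, establish stationarity and implementability, and use monotone comparative statics to reach a persuasion problem. They then compute the indirect payoff of a message, check its smoothness and curvature, and apply a theorem on optimal censorship, whose proof they outline.

The proof here keeps track of the receiver's \emph{concession}, the gap between the decision she takes and the one she prefers given her information. For fixed concessions, the joint loss is affine in the variance of the hidden information. The sign of the coefficient settles whether pooling helps. To see what to pool, I replace the posterior mean in this variance by a forecast that depends only on the concession. The problem then splits into one elementary minimization for each state. The indirect payoff, its convex majorant, and the first-order condition for the cutoff are never needed.

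The argument also gives a simple equation for the cutoff. If the high-conflict states end at $\theta_c$ and the pool ends at $\theta_*\in(0,1)$, then
\[
\theta_c=(1-q)\,\theta_*+q\,\E[\theta\mid\theta<\theta_*],
\]
where $q\in(0,1)$ depends only on the receiver's responsiveness. So $\theta_c$ lies between the mean of the pool and its upper end, and the comparative statics can be read off directly.

The repeated game enters through one number, the largest temptation that the receiver can be made to resist. A scalar inequality determines this number, and one strategy profile attains it. The existence of an optimal equilibrium, which KL obtain from a compactness claim that they do not prove, follows from Helly's selection theorem. This part of the argument allows general payoffs, and Appendix~\ref{a:general} uses it to recover KL's Propositions 1 and 2. I do not revisit their results on local pooling, the shape of punishments, or public information.

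\subsection{Related Literature}

The model, which combines \citet{CS} with \citet{Levin}, and Theorem~\ref{t:main} are due to KL.\footnote{Their results are numbered here as in the arXiv version dated 10 December 2020.} I keep three of their devices: the cheapest message is made free, the receiver gets the whole continuation surplus, and a static screening problem bounds the sender's worst payoff. Indexing static problems by an enforcement budget, and then seeking the largest budget that generates itself, is the liquidity method of \citet{GK}. The first part of Lemma~\ref{l:prices} is standard in mechanism design \citep{Rochet}.

The censorship theorem that KL apply is due to \citet{KMZ}, and is related to the duality results of \citet{Kolotilin} and \citet{DM}. \citet{KLZ} study monotone persuasion where such duality does not apply. These papers cover far more objectives than the quadratic one considered here. My least-squares comparison is itself a weak-duality bound, in the spirit of these results and of the state-by-state certificates of \citet{SY}. Its advantage is that the variables make the bound checkable by inspection.

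Variance decompositions are familiar in quadratic persuasion \citep{Tamura}, and the factor of two already appears in the lobbying example of \citet{KG}. At an interior cutoff, the averaging equation is algebraically equivalent to KL's first-order condition. They report a closed form for the uniform prior in a working-paper version.

\section{Model}

\subsection{Setup}

A sender ($S$, he) and a receiver ($R$, she) meet in each of infinitely many periods. They maximize discounted average payoffs with discount factor $\delta\in[0,1)$. The state $\theta$ is drawn afresh each period from a prior with a positive density on $[0,1]$. A period opens with ex-ante transfers. The sender then sees $\theta$ and sends a message, and interim transfers are made. Finally the receiver takes a decision $d\in\R$, and ex-post transfers are made. Player $i$ gets $u_i(d,\theta)$ plus net receipts, and nobody can be forced to pay. All actions are public, but the receiver sees neither the state nor her payoff.

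\begin{assumption}\label{as:general}
Each $u_i$ is twice differentiable, satisfies $\partial^2u_i/\partial d^2<0$ and the sorting condition $\partial^2u_i/\partial d\,\partial\theta>0$, and has a maximizer $\rho_i(\theta)$ in each state.
\end{assumption}

The joint payoff $u=u_S+u_R$ is maximized by the first-best decision $\rho_{FB}(\theta)$. By sorting, $\rho_R$ and $\rho_{FB}$ are strictly increasing.

An \emph{equilibrium} is a pure-strategy perfect Bayesian equilibrium in which play depends measurably on the public history and, for the sender, on the current state. Its decisions and transfers are bounded across histories.\footnote{KL impose large bounds in their Appendix A. Here the bound may depend on the equilibrium.} A message, together with the sender's interim payment, is identified with the set $m$ of states in which it is sent. I also write $m$ for the resulting belief: the prior conditioned on $m$, or a point mass if $m$ is a single state. Beliefs after unexpected messages or interim payments are unrestricted. An equilibrium is \emph{optimal} if no equilibrium Pareto dominates it, and \emph{stationary} if its on-path rules never change.

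Let $\vbar$ be the supremum of the joint payoff, and $\underline v_i$ the infimum of player $i$'s payoff, over all equilibria. In the \emph{babbling} equilibrium, messages are uninformative and ignored, and nobody pays. The receiver can secure her babbling payoff on her own, so $\vR=\max_d\E[u_R(d,\theta)]$.

The receiver's \emph{temptation} at decision $d$ and belief $\pi$, and the \emph{net discounted surplus}, are
\[
w(d,\pi)=\max_e\E_\pi[u_R(e,\theta)-u_R(d,\theta)],\qquad
\Lbar=\frac{\delta}{1-\delta}\,(\vbar-\vS-\vR).
\]
Here $\Lbar=0$ if $\delta=0$, and $\Lbar=\infty$ is allowed. A state is \emph{high-conflict} if $w(\rho_{FB}(\theta),\theta)>\Lbar$.

\subsection{Main Result}

\begin{assumption}\label{as:quad}
$u_i(d,\theta)=\lambda_i(\rho_i(\theta)d-d^2/2)$, where each $\rho_i$ is affine and strictly increasing, each $\lambda_i$ is positive, and $\lambda_S+\lambda_R=1$.
\end{assumption}

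Let $r>0$ be the slope of $\rho_R$, and let $a>0$ be the slope of $\rho_{FB}=\lambda_S\rho_S+\lambda_R\rho_R$. The receiver is \emph{highly responsive} if $r>2a$, and \emph{downward-biased} if $\rho_R<\rho_{FB}$ on $[0,1]$. If she is both, the high-conflict states form an interval from $0$ to some $\theta_c\le1$, with $\theta_c=0$ if there are none.

Full separation is \emph{suboptimal} if no optimal equilibrium reveals every state. In describing optimal play, I ignore events of probability zero, count messages that lead to the same decision as one, and consider only the first period if $\delta=0$.

\begin{theorem}[KL, Corollary 3, Proposition 4, and Corollary 4]\label{t:main}
Under Assumption~\ref{as:quad}, a stationary optimal equilibrium exists, and the following hold.
\begin{enumerate}
\item Full separation is suboptimal exactly when a high-conflict state exists and the receiver is highly responsive.
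\item If the receiver is highly responsive and downward-biased, there is $\theta_*\in[0,1]$ such that every optimal equilibrium pools the states below $\theta_*$ and reveals those above it. Moreover, $\theta_*>\theta_c$ if $\theta_c\in(0,1)$, and $\theta_*=\theta_c$ otherwise.
\item This cutoff is non-increasing in $\delta$, and strictly decreasing while it lies in $(0,1)$.
\end{enumerate}
\end{theorem}

\section{Equilibrium}\label{s:eq}

This section reduces the game to a static problem. It uses only Assumption~\ref{as:general}.

\subsection{Implementability}

An \emph{outcome} $x$ assigns a decision $x(\theta)$ to each state. It is \emph{$L$-enforceable} if it is non-decreasing and $w(d,m)\le L$ for each nonempty level set $m=x^{-1}(d)$.

A non-decreasing outcome is $L$-enforceable whenever it arises from some message rule with all temptations at most $L$. Indeed, a level set is either a single state, and hence a message, or an interval whose belief is an average of the beliefs of the messages in it. The claim follows because $w$ is convex in the belief. I refer to this fact as \emph{merging}.

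For $0\le L<\infty$, let $D_L$ be the set of decisions whose temptation is at most $L$ under some belief. This set is compact.\footnote{It is closed because $w$ is continuous and the set of beliefs is weakly compact. It is bounded because $\partial u_R/\partial d$ is uniformly negative above $\rho_R(1)+1$ and uniformly positive below $\rho_R(0)-1$.} A price rule $p$ \emph{implements} $x$ if
\begin{equation}\label{e:ic}
u_S(x(\theta),\theta)-p(\theta)\ge u_S(x(\theta'),\theta)-p(\theta')\quad\text{for all }\theta,\theta'.
\end{equation}
Such a rule is constant on each level set of $x$. An \emph{$L$-menu} $(x,p,y)$ consists of an $L$-enforceable outcome $x$, prices $p\ge0$ that implement it, and a free default decision $y\in D_L$ such that
\begin{equation}\label{e:ir}
u_S(x(\theta),\theta)-p(\theta)\ge u_S(y,\theta)\quad\text{for all }\theta.
\end{equation}

\begin{lemma}\label{l:prices}
An outcome is implemented by some price rule if and only if it is non-decreasing. If $p$ implements an $L$-enforceable $x$, then $(x,p-\inf p,y)$ is an $L$-menu for some $y$.
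\end{lemma}

\begin{proof}
Add \eqref{e:ic} to the same inequality with $\theta$ and $\theta'$ exchanged. By sorting, the sum rules out $x(\theta)<x(\theta')$ for $\theta>\theta'$. Conversely, for non-decreasing $x$, put $p(\theta)=u_S(x(\theta),\theta)-\int_0^\theta\partial_\theta u_S(x(s),s)\,ds$. The slack in \eqref{e:ic} is then $\int_{\theta'}^{\theta}[\partial_\theta u_S(x(s),s)-\partial_\theta u_S(x(\theta'),s)]\,ds\ge0$.

For the last claim, $p$ is bounded by \eqref{e:ic}. Choose $\theta_n$ with $p(\theta_n)\to\inf p$ and $x(\theta_n)\to y\in D_L$, and take the limit in \eqref{e:ic} along $\theta'=\theta_n$.
\end{proof}

So every $L$-enforceable outcome belongs to an $L$-menu. Define the best joint payoff and the sender's worst payoff over $L$-menus by
\[
W(L)=\max\E[u(x(\theta),\theta)],\qquad P(L)=\min\E[u_S(x(\theta),\theta)-p(\theta)].
\]
Appendix~\ref{a:attain} checks that both are attained.

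\subsection{Optimality}

Let $G(L)=W(L)-P(L)-\vR$. This function is non-decreasing and does not depend on $\delta$. It is also positive, because a $0$-menu with $x=\rho_R$ gives the sender at least $P(0)$ and the receiver more than $\vR$. Call $L\in[0,\infty)$ \emph{sustainable} if
\begin{equation}\label{e:sus}
(1-\delta)L\le\delta G(L).
\end{equation}
Zero is sustainable. The next two lemmas show that \eqref{e:sus} is the only dynamic constraint.

\begin{lemma}\label{l:nec}
In any equilibrium, let $L$ be the supremum of the receiver's temptation over all histories, on and off the path. Then every period's outcome is $L$-enforceable, the sender gets at least $P(L)$, and $L$ is sustainable.
\end{lemma}

\begin{proof}
Let $s$ be the infimum over histories of the sender's payoff from the start of a period. By boundedness, $L$ and $s$ are finite.

\emph{Step 1.} Take any history that ends with the ex-ante round, and let $x$ be that period's outcome. Define $p(\theta)$ by writing the sender's remaining payoff in state $\theta$ as $(1-\delta)[u_S(x(\theta),\theta)-p(\theta)]+\delta s$. He can behave as in any other state, so \eqref{e:ic} holds. By Lemma~\ref{l:prices} and merging, $x$ is $L$-enforceable. Hence no joint continuation payoff exceeds $W(L)$.

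\emph{Step 2.} He can also send a fixed message and pay nothing for the rest of the period. This induces some $y\in D_L$, so \eqref{e:ir} holds. If $p\ge0$, then $(x,p,y)$ is an $L$-menu. If not, Lemma~\ref{l:prices} gives an $L$-menu with the same outcome and higher prices. Either way, $\E[u_S(x(\theta),\theta)-p(\theta)]\ge P(L)$. Since he need not pay ex ante either, $s\ge(1-\delta)P(L)+\delta s$. Thus $s\ge P(L)$.

\emph{Step 3.} After a prescribed decision, the rest of the game is worth at most $\delta W(L)$ to the pair and at least $\delta P(L)$ to the sender. So it is worth at most $\delta(W(L)-P(L))$ to the receiver. She can secure $\delta\vR$ after any other decision. Every temptation $w$ therefore satisfies $(1-\delta)w\le\delta G(L)$, and so does their supremum.
\end{proof}

\begin{lemma}\label{l:suf}
Let $L$ be sustainable, and let $x$ be an $L$-enforceable outcome that attains $W(L)$. Every split $(v_S,v_R)$ of $W(L)$ with $v_S\ge P(L)$ and $v_R\ge\vR$ is the payoff of an equilibrium with outcome $x$ in each period. For $v_S=P(L)$, this equilibrium is stationary.
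\end{lemma}

\begin{proof}
Take a \emph{normal} $L$-menu with outcome $x$ and a \emph{penal} $L$-menu that attains $P(L)$. Each period the sender owes the ex-ante fee, necessarily nonnegative, that reduces his payoff from the normal menu to $P(L)$. The first fee is lowered by $(v_S-P(L))/(1-\delta)$, and the receiver owes it if it becomes negative. The normal menu applies unless the sender underpays, in which case the penal menu applies for that period.

Under either menu, the sender names the level set containing the state and pays its price, and the receiver takes the listed decision. After any other message and payment, she takes the default decision, holding a belief under which its temptation is at most $L$. If she ever underpays or disobeys, play switches to babbling forever. Other payments are neither prescribed nor rewarded.

Nothing the sender does affects later periods. Within a period, paying the fee gives him at least $P(L)$ and underpaying gives him at most $P(L)$. His message and interim payment are optimal by \eqref{e:ic} and \eqref{e:ir}. The receiver gains at most $(1-\delta)L$ by disobeying and loses $\delta G(L)$. She pays any first-period fee because $v_R\ge\vR$.
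\end{proof}

Call an outcome \emph{best} if it maximizes $\E[u(x(\theta),\theta)]$ among $\Lbar$-enforceable outcomes.

\begin{proposition}\label{p:reduce}
The number $\Lbar$ is the supremum of the sustainable numbers. It is non-decreasing in $\delta$, and strictly increasing while finite. Best outcomes exist, and each is played in a stationary optimal equilibrium. Every optimal equilibrium plays a best outcome in each period.
\end{proposition}

\begin{proof}
Let $L^*$ be the supremum. If it is finite, it is sustainable because $G$ is non-decreasing. It satisfies \eqref{e:sus} with equality, since otherwise a slightly larger number would be sustainable. Lemmas~\ref{l:nec} and~\ref{l:suf} give $\vbar=W(L^*)$ and $\vS=P(L^*)$, so this equality reads $L^*=\Lbar$.

If $L^*=\infty$, then $\delta>0$. For large $L$, the outcome $\rho_{FB}$ is $L$-enforceable, so $W(L)$ is the first-best payoff and \eqref{e:sus} forces $P(L)\to-\infty$. By Lemma~\ref{l:suf}, the first best is attained, $\vS=-\infty$, and $\Lbar=\infty$.\footnote{This case occurs, so the set of equilibrium payoffs is not always compact, contrary to the claim in KL's Appendix A. Under Assumption~\ref{as:quad}, the constant decision $\rho_R(\E[\theta])-\sqrt{2L/\lambda_R}$ at price zero gives $P(L)\le-(\lambda_S/\lambda_R)L+O(\sqrt L)$. All large $L$ are then sustainable if $\delta>\lambda_R$.}

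In both cases, Lemma~\ref{l:suf} supports each best outcome with joint payoff $\vbar$. It also supplies a Pareto improvement on any equilibrium with a lower joint payoff. An optimal equilibrium therefore yields $\vbar$ on average. By Lemma~\ref{l:nec} no period yields more, so each period's outcome is best.

Finally, since $G>0$, raising $\delta$ makes \eqref{e:sus} slack at every previously sustainable number. So $\Lbar$ rises, strictly if it was finite.
\end{proof}

\section{Quadratic Payoffs}

Now impose Assumption~\ref{as:quad}. Given an outcome $x$, let $\bar\theta$ be the posterior mean of the state, and define the \emph{conflict} and the \emph{concession} by
\[
b(\theta)=\rho_{FB}(\theta)-\rho_R(\theta),\qquad z=x(\theta)-\rho_R(\bar\theta).
\]
Both $\bar\theta$ and $z$ are functions of the message. The temptation is $\lambda_Rz^2/2$, so enforcement requires $|z|\le\ell$, where $\ell=\sqrt{2\Lbar/\lambda_R}$.\footnote{KL's formula for $\ell$ omits the factor 2, which does not affect the theorem.} A state is high-conflict when $|b(\theta)|>\ell$. Since $2u(d,\theta)=\rho_{FB}(\theta)^2-(\rho_{FB}(\theta)-d)^2$, best outcomes minimize the \emph{loss}
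\[
\Lambda=\E\big[(\rho_{FB}(\theta)-x(\theta))^2\big].
\]

\subsection{Pooling or Separation}

\begin{lemma}\label{l:id}
Every bounded outcome satisfies
\begin{equation}\label{e:id}
\Lambda=\E\big[(b(\theta)-z)^2\big]-r(r-2a)\,\E\big[(\theta-\bar\theta)^2\big].
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\rho_{FB}(\theta)-x(\theta)=(b(\bar\theta)-z)+a(\theta-\bar\theta),\qquad
b(\theta)-z=(b(\bar\theta)-z)+(a-r)(\theta-\bar\theta).
\]
Square both equations, take expectations, and subtract. The cross terms vanish because $\theta-\bar\theta$ has mean zero given the message.
\end{proof}

The first term in \eqref{e:id} is the conflict that concessions leave unresolved. The second shows that, for fixed concessions, hiding information lowers the loss exactly when $r>2a$.

\begin{proof}[Proof of Theorem~\ref{t:main}, existence and part 1]
Existence is part of Proposition~\ref{p:reduce}. Under full separation, the best concession is the point $z_0(\theta)$ of $[-\ell,\ell]$ nearest to $b(\theta)$, and the loss is $\Lambda_0=\E[(b(\theta)-z_0(\theta))^2]$. The resulting outcome is the median of $\rho_R-\ell$, $\rho_{FB}$, and $\rho_R+\ell$, so it is strictly increasing and enforceable. By Proposition~\ref{p:reduce}, full separation is suboptimal exactly when some enforceable outcome has loss below $\Lambda_0$.

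If no state is high-conflict, then $\Lambda_0=0$. If $r\le2a$, then \eqref{e:id} gives $\Lambda\ge\Lambda_0$. In the remaining case, $z_0$ is constant on some nondegenerate interval of high-conflict states. Pool this interval and keep all concessions. The pool gets the decision previously taken at its mean, so the outcome remains enforceable. By \eqref{e:id}, the loss falls strictly.\footnote{KL's Corollary 3 also records the curvature of the joint payoff $u_*(\theta)$ under $z_0$, which is not needed here. It follows from $2u_*=\rho_{FB}^2-(b-z_0)^2$. This is quadratic with leading coefficient $r(2a-r)$ on each high-conflict interval and $a^2$ elsewhere.}
\end{proof}

\subsection{The Optimal Pool}

Suppose the receiver is highly responsive and downward-biased, so $b$ is positive and strictly decreasing on $[0,1]$. Suppose also that some state is high-conflict. Extend the affine functions to $\R$, and define $c>0$ by $b(c)=\ell$, so that $\theta_c=\min\{c,1\}$. Put
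\[
q=\frac{\sqrt{r(r-2a)}}{r-a}\in(0,1),\qquad M(k)=\E[\theta\mid\theta<k]\quad\text{for }k>0.
\]
Define $k$ by
\begin{equation}\label{e:cut}
(1-q)k+qM(k)=c.
\end{equation}
The left side rises continuously and strictly from $0$ to $\infty$, so $k$ exists and is unique. Because $M(k)<k$, we have $M(k)<c<k$. Allowing $k>1$ covers complete pooling without a separate argument.

\begin{proposition}\label{p:cut}
Up to a null set of states, the unique best outcome is
\[
x_*(\theta)=\begin{cases}\rho_R(M(k))+\ell,&\text{if }\theta<k,\\ \rho_{FB}(\theta),&\text{if }\theta\ge k.\end{cases}
\]
\end{proposition}

The only obstacle to minimizing \eqref{e:id} state by state is the posterior mean, which links the states that share a message. The proof replaces it by a forecast based on the concession alone. The forecast is chosen to agree with the posterior mean under $x_*$.

\begin{proof}
The outcome $x_*$ is non-decreasing because $\rho_R(M(k))+\ell<\rho_R(c)+\ell=\rho_{FB}(c)<\rho_{FB}(k)$. Its concession is $\ell$ on the pool and $b(\theta)\in(0,\ell)$ elsewhere. So it is enforceable.

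Take any enforceable outcome, and measure conflict and concession from $b(k)$:
\[
B=b(\theta)-b(k),\qquad \bar B=b(\bar\theta)-b(k),\qquad Z=z-b(k).
\]
Then \eqref{e:id} reads $\Lambda=\E[(B-Z)^2-q^2(B-\bar B)^2]$. Consider the forecast $\hat B=\max\{Z,Z/q\}$. It is a function of the message, and $\bar B$ is the mean of $B$ given the message. Hence $\E[(B-\hat B)^2]=\E[(B-\bar B)^2]+\E[(\bar B-\hat B)^2]$, and so
\begin{equation}\label{e:ls}
\Lambda=\E[h(B,Z)]+q^2\,\E\big[(\bar B-\hat B)^2\big],
\end{equation}
where
\[
h(B,Z)=(B-Z)^2-q^2(B-\hat B)^2=
\begin{cases}(1-q^2)(B-Z)^2,&\text{if }Z\le0,\\ (1-q^2)B^2-2(1-q)BZ,&\text{if }Z\ge0.\end{cases}
\]

The outcome $x_*$ minimizes the first term of \eqref{e:ls} in every state. If $\theta<k$, then $B>0$ and $h$ is strictly decreasing in $Z$, so the unique best concession is the largest one, $z=\ell$. If $\theta>k$, then $B<0$, so $h\ge0$ with equality only at $Z=B$, that is, at $z=b(\theta)$.

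It also makes the second term zero. On revealed states, $\bar B=B=Z\le0$. On the pool, \eqref{e:cut} gives $Z=b(c)-b(k)=q\,[b(M(k))-b(k)]=q\bar B>0$. In both cases $\hat B=\bar B$.

Thus $x_*$ is best. Any other best outcome must, almost surely, have the same $Z$ and satisfy $\bar B=\hat B$. It then has the same $z$ and $\bar\theta$, and hence the same decision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, parts 2 and 3]
If no state is high-conflict, $\rho_{FB}$ is the best outcome and $\theta_*=\theta_c=0$. Otherwise, Propositions~\ref{p:reduce} and~\ref{p:cut} give $\theta_*=\min\{k,1\}$. Since $\theta_c=\min\{c,1\}$ and $k>c$, part 2 follows. By Proposition~\ref{p:reduce}, raising $\delta$ strictly raises a finite $\ell$. This strictly lowers $c$, and by \eqref{e:cut} also $k$, until no high-conflict state remains. Part 3 follows.
\end{proof}

Equation \eqref{e:cut} also shows how responsiveness matters. Hold $c$ fixed. A higher ratio $r/a$ raises $q$ and hence $k$. As $r/a$ falls to $2$, $q$ tends to $0$ and $k$ tends to $c$. This is KL's Corollary 5. For a uniform prior, \eqref{e:cut} gives $\theta_*=\min\{2c/(2-q),1\}$.

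\section{Conclusion}

The relationship determines how large a concession the receiver can be asked to make. Given that limit, identity \eqref{e:id} says whether information should be hidden, and identity \eqref{e:ls} says which information. Neither identity requires the competing message rule to be monotone or deterministic. The outcome $x_*$ therefore remains best if the sender can commit to any signal, as long as the limit on concessions is unchanged.

\appendix

\section{Attainment}\label{a:attain}

To show that $W(L)$ and $P(L)$ are attained, I use Helly's selection theorem: a uniformly bounded sequence of non-decreasing functions on $[0,1]$ has a subsequence that converges at every point.

Let $K$ bound $|\partial u_S/\partial d|$ over all states and all decisions in the convex hull of $D_L$. In any $L$-menu, \eqref{e:ic} gives $|p(\theta)-p(\theta')|\le K|x(\theta)-x(\theta')|$, and \eqref{e:ir} gives $0\le p(\theta)\le K|x(\theta)-y|$. So $x$ and $p+Kx$ are non-decreasing and uniformly bounded. Any optimizing sequence of $L$-menus thus has a subsequence $(x_n,p_n,y_n)$ that converges pointwise to some $(x,p,y)$. Payoffs converge by bounded convergence. The limit has $x$ non-decreasing, $p\ge0$, and $y\in D_L$, and it satisfies \eqref{e:ic} and \eqref{e:ir}.

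It remains to show that $w(d,m)\le L$ for each nonempty level set $m=x^{-1}(d)$. Suppose $m=\{\theta_0\}$. The level set of $x_n$ containing $\theta_0$ is convex and eventually excludes any given other state. It therefore shrinks to $\theta_0$, and the claim follows from continuity of $w$.

Otherwise $m$ has positive probability. For any decision $e$ and any $j>0$, enforceability of $x_n$ gives
\[
\E\Big[\big(u_R(e,\theta)-u_R(x_n(\theta),\theta)-L\big)\exp(-j|x_n(\theta)-d|)\Big]\le0.
\]
Let $n\to\infty$ and then $j\to\infty$. This yields $\E[u_R(e,\theta)-u_R(d,\theta)\mid m]\le L$, as required. \qed

\section{General Payoffs}\label{a:general}

This appendix is not used in the proof of Theorem~\ref{t:main}. It shows that Section~\ref{s:eq} also yields KL's two general characterizations under Assumption~\ref{as:general}. Write $u_i(d,m)$ and $u(d,m)$ for expected payoffs given message $m$.

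\begin{corollary}[KL, Proposition 1]
A message rule $\mu$ and a decision rule $\rho$ with joint payoff $v$ are played in some stationary equilibrium exactly when $\rho\circ\mu$ is non-decreasing and $(1-\delta)w(\rho(m),m)\le\delta(v-\vS-\vR)$ for every message $m$.
\end{corollary}

\begin{proof}
For necessity, repeat Steps 1 and 3 of Lemma~\ref{l:nec} on the path, where the joint continuation payoff is $v$.

For sufficiency, let $L'=\sup_m w(\rho(m),m)$, which is finite because $\rho\circ\mu$ is bounded. By merging and Lemma~\ref{l:prices}, $\rho\circ\mu$ belongs to an $L'$-menu. Choose a sustainable $L$ with $(1-\delta)L'\le\delta(v-P(L)-\vR)$. One can take $L=\Lbar$ if this is finite, and a large sustainable $L$ otherwise. Then $v-P(L)\ge\vR$. For $\delta=0$, this holds because a $0$-menu gives the players at least $P(0)$ and $\vR$.

Use the strategies of Lemma~\ref{l:suf} with this normal menu, the messages of $\mu$, and in every period the ex-ante transfer that leaves the sender $P(L)$. If he underpays, switch permanently to the equilibrium of Lemma~\ref{l:suf} for $L$, starting with its penal menu. He cannot get more than $P(L)$ in any period. The receiver obeys and pays by the two inequalities above.
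\end{proof}

In particular, full separation with $\rho=\rho_R$ is always supported. Its temptation is zero, and it belongs to a $0$-menu, so $v\ge P(0)+\vR\ge\vS+\vR$.

Call a message rule \emph{monotone} if its messages are convex sets. Let $\rho_*(m)$ maximize $u(d,m)$ subject to $w(d,m)\le\Lbar$.

\begin{corollary}[KL, Proposition 2]
Up to null sets, the outcomes of optimal equilibria are the functions $\rho_*\circ\mu$, where $\mu$ maximizes $\E[u(\rho_*(\mu(\theta)),\theta)]$ over monotone message rules.
\end{corollary}

\begin{proof}
The level sets of an enforceable outcome form a monotone message rule, and $\rho_*(m)$ is the unique best feasible decision on each. By Proposition~\ref{p:reduce} and merging, it suffices to show that $\rho_*\circ\mu$ is non-decreasing for every monotone $\mu$.

Suppose $m$ lies below $m'$ but $d=\rho_*(m)>d'=\rho_*(m')$. Let $e$ be the receiver's preferred decision given $m'$. If $d\le e$, concavity gives $w(d,m')\le w(d',m')$. If $d>e$, sorting gives $w(d,m')\le u_R(e,m)-u_R(d,m)\le w(d,m)$. So $d$ is feasible at $m'$, and symmetrically $d'$ is feasible at $m$. Then $u(d,m)\ge u(d',m)$ and $u(d',m')\ge u(d,m')$, which contradicts sorting.
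\end{proof}

\end{document}
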